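# MOVE-FORWARD RULES FOR SELF-ORGANIZING LISTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** A move-forward rule maintains a list of $n$ items by moving each requested item to an earlier position, which is a nondecreasing function of the position where it was found. A conjecture going back to Gonnet, Munro and Suwanda [*SIAM J. Comput.* **10** (1981) 613–637] asserts that, under independent requests, a rule that never moves an item further than another rule does has no larger stationary search cost. Lam [*J. Appl. Probab.* **21** (1984) 763–776] proved this when all request probabilities but one are equal.

We show that the conjecture is false for every $n\ge5$. It is also false asymptotically: the more cautious rule can cost $\Theta(n)$ more per request, and hence a constant factor more. The long examples use only three different request probabilities, and both rules are segmented least-recently-used policies.

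We also show that a constant factor is the most that can be lost. For every $n$ and every request distribution, every move-forward rule costs at most an absolute constant times as much as the best fixed order. The proofs use the first two moments of suitable test functions and need no formula for the stationary distribution.

**1. Introduction.** When an item has been found in a linear list, how far toward the front should it be moved? The question goes back to McCabe [12] and is one of the oldest in the analysis of self-organizing data structures; see [5] for a survey. In the classical model the requests are independent, item $x$ is requested with an unknown probability $p_x$, and a request costs the position of the item. The order of the list is then a Markov chain on the symmetric group. A rule $R$ is judged by its expected cost $C(R)$ at stationarity, and the benchmark is the cost $C^*$ of keeping the items in order of decreasing probability.

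Two rules have received most of the attention. The *move-to-front* rule costs at most $(\pi/2)C^*$, by a theorem of Chung, Hajela and Seymour [2], and Gonnet, Munro and Suwanda [4] showed that the constant cannot be lowered. The *transposition* rule advances the item by a single step. Rivest [14] proved that it never costs more than move-to-front, and he conjectured that it is optimal among all position-dependent rearrangements of the list. For this very large class of rules, Anderson, Nash and Weber [1] found a counterexample. Recently, however, Coester [3] proved that transposition costs at most $C^*+1$, so that Rivest's conjecture is correct up to an additive constant. Mizgerd [13] then showed that a cost of $C^*+O(1)$ is reached in polynomial time.

These two rules are the extreme members of a natural family. A *move-forward rule* is a sequence $R=(\ell_1,\dots,\ell_n)$ of positions with
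$$\ell_1=1,\qquad \ell_i<i\quad(i\ge2),\qquad \ell_1\le\ell_2\le\dots\le\ell_n .$$
An item requested in position $i$ is moved to position $\ell_i$, and the other items keep their relative order. We write $R\le R'$ if $\ell_i'\le\ell_i$ for all $i$, that is, if $R$ is the more cautious of the two. Rivest's comparison suggests that caution always pays in the long run. This conjecture goes back to Gonnet, Munro and Suwanda [4]. In the terminology of Lam [10], it says that for every request distribution
$$R\le R'\quad\Longrightarrow\quad C(R)\le C(R'). \tag{1.1}$$
For distributions with $p_2=\dots=p_n$, particular cases were established by Kan and Ross [7] and by Tenenbaum and Nemes [16], and the full statement by Lam [10]. Makjamroen [11] studied randomized rules for the same distributions. For general distributions the difficulty is that most of the chains are nonreversible and have no known formula for the stationary distribution.

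We disprove (1.1) and determine the order of magnitude of its failure:

(1) The conjecture is false for every $n\ge5$ (Theorem 3.2). For five items, the rule $(1,1,1,3,4)$ can cost more than the rule $(1,1,1,3,3)$.

(2) There is a constant $c>0$ such that, for all large $n$, one can have $R\le R'$ and $C(R)\ge C(R')+cn$ (Theorem 3.3). So neither an additive constant, as in [3], nor a factor $1+o(1)$ repairs the conjecture.

(3) Every move-forward rule satisfies $C(R)\le1728\,C^*$ (Theorem 4.2). In particular, (1.1) is true up to an absolute constant factor.

The mechanism behind (1) and (2) is the following. Suppose that the very popular items occupy the front of the list, and that a request in the positions just behind them sends an item all the way to the front. Each such jump is expensive, since it pushes back all the very popular items. A rule that sorts the rest of the list well keeps the next most popular items in exactly these positions, and so it makes the expensive jumps as frequent as possible. A bolder rule fills the positions with items that are seldom requested.

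Bounds like (3) were known for move-to-front and transposition. They also hold for rules that move an item a fixed fraction of the way to the front, by the work of Sleator and Tarjan [15]. We know of no earlier bound, independent of $n$ and $p$, for the whole class. Our proof uses one quadratic test function for each cut of the list and each probability threshold, and combines them with weights adapted to the rule.

Section 2 fixes the notation, Section 3 contains the counterexamples and Section 4 contains the upper bound.

## 2. Preliminaries.

2.1. *Basic definitions.* It is convenient to give each item $x$ a *weight* $w_x>0$ and to put $p_x=w_x/W$, where $W=\sum_xw_x$. Repeated requests for an item bring it to the front without changing the order of the others, so the chain is irreducible. A request for the first item changes nothing, so it is aperiodic. Throughout, $P$ and $\mathbb E$ refer to the stationary distribution.

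Let $Y_i$ be the weight of the item in position $i$, and let $S$ be the position of the next requested item. Then
$$P(S=i)=\mathbb EY_i/W,\qquad C(R)=\mathbb ES .$$
We measure the excess cost by $D(R):=W(C(R)-C^*)$. Sorting the list by adjacent transpositions gives the standard formula
$$D(R)=\sum_{x,y\,:\,w_x>w_y}(w_x-w_y)\,P(y\text{ precedes }x). \tag{2.1}$$

We say that $y$ is *within reach* of $x$ if a request for $x$ would make $x$ overtake $y$. That is, $x$ is in some position $i$ and $y$ is in one of the positions $\ell_i,\dots,i-1$. Put
$$Q(x,y):=P(y\text{ is within reach of }x).$$

2.2. *Test functions.* For an order $\sigma$, let $\sigma^i$ be the order obtained after a request in position $i$. For a function $\Phi$ of the order, define
$$\mathcal L\Phi(\sigma):=\sum_{i=1}^nY_i(\sigma)\bigl(\Phi(\sigma^i)-\Phi(\sigma)\bigr).$$
Stationarity means that
$$\mathbb E\,\mathcal L\Phi=0\qquad\text{for every }\Phi. \tag{2.2}$$
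In words, if each item $x$ is requested at rate $w_x$, then the mean rates of increase and decrease of $\Phi$ are equal. Taking for $\Phi$ the indicator that $y$ precedes $x$, we get
$$w_xQ(x,y)=w_yQ(y,x). \tag{2.3}$$
Under move-to-front every preceding item is within reach, and (2.3) becomes the classical formula $P(y\text{ precedes }x)=w_y/(w_x+w_y)$.

For move-to-front these indicators, once centered, are eigenvectors. Jonasson [6] used linear combinations of them in Wilson's [17] method, which controls a test function through the one-step changes of the function and of its square. We shall make the same two computations, for sums of such indicators and for related functions, although here they are not eigenvectors.

## 3. Counterexamples.

3.1. *Short lists.* Let $\rho=(\rho_1,\dots,\rho_k)$ be a move-forward rule for $k$ items of fixed weights, which we call *light*. Add $L$ *heavy* items, each of weight $H$, and define a move-forward rule $\rho^L$ for the $L+k$ items by
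$$\ell_i=1\quad(1\le i\le L+1),\qquad \ell_{L+i}=L+\rho_i\quad(2\le i\le k).$$
Note that $\rho\le\rho'$ implies $\rho^L\le(\rho')^L$.

LEMMA 3.1. *As $H\to\infty$,*
$$D(\rho^L)\to D(\rho)+L\,\mathbb E_\rho Y_1,$$
*where the right-hand side refers to the list of the $k$ light items under the rule $\rho$.*

PROOF. Let $v$ be the total light weight. For a heavy item $x$, let $N_x$ be the number of light items preceding $x$. For $d=0,1$ put
$$\Phi_d:=\sum_{x\text{ heavy}}(N_x-d)_+ .$$
A heavy request never increases $\Phi_d$. If $\Phi_d>0$, then the first heavy item with $N_x>d$ is immediately preceded by a light item, and a request for it lowers $\Phi_d$ by at least 1. A light request raises each $N_x$ by at most 1. It therefore raises $\Phi_d$ by at most $L$, and it cannot raise $\Phi_1$ when $\Phi_0=0$. By (2.2),
$$HP(\Phi_0>0)\le vL,\qquad HP(\Phi_1>0)\le vL\,P(\Phi_0>0).$$
Hence $P(\Phi_0>0)=O(H^{-1})$ and $P(\Phi_1>0)=O(H^{-2})$.

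Heavy requests do not change the relative order of the light items. When $\Phi_0=0$, light requests change it exactly as under $\rho$. Applying (2.2) to functions of this order, we see that every limit point of its law is stationary for $\rho$. Its law therefore converges to the stationary distribution of $\rho$, and the pairs of light items contribute $D(\rho)+o(1)$ to (2.1).

Now let $x$ be heavy and $y$ light. When $\Phi_1=0$, all heavy items are in the first $L+1$ positions, so every item preceding $x$ is within its reach. By (2.3),
$$(H-w_y)P(y\text{ precedes }x)=HQ(x,y)+O(H^{-1})=w_yQ(y,x)+O(H^{-1}).$$
When $\Phi_0=0$, the item $x$ is within reach of $y$ if and only if $y$ is the first light item. Summing over $x$ and $y$ gives $L\,\mathbb E_\rho Y_1+o(1)$. $\square$

Write $\mathrm{TR}$ and $\mathrm{MF}$ for transposition and move-to-front on the light items. Suppose that one light item has weight $\alpha$ and that the others have weight $\beta<\alpha$. Under $\mathrm{TR}$ the position of the special item is a birth-and-death chain, and position $j$ has probability proportional to $(\beta/\alpha)^{j-1}$. Under $\mathrm{MF}$ the first item is the one last requested, and the formula after (2.3) applies.

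Take $k=3$ and the weights $4,1,1$. Under $\mathrm{TR}$ the special item is in positions $1,2,3$ with probabilities $\frac{16}{21},\frac4{21},\frac1{21}$. We get
$$D(\mathrm{TR})=\tfrac67,\qquad \mathbb E_{\mathrm{TR}}Y_1=\tfrac{23}7,\qquad D(\mathrm{MF})=\tfrac65,\qquad \mathbb E_{\mathrm{MF}}Y_1=3 .$$
By Lemma 3.1,
$$D(\mathrm{TR}^L)-D(\mathrm{MF}^L)\to\frac{10L-12}{35},$$
which is positive for all $L\ge2$, even though $\mathrm{TR}^L\le\mathrm{MF}^L$.

The same construction gives excess costs of different orders. Given a large $n$, put $K=\lfloor\sqrt{(n-1)/2}\rfloor$, $k=K^2+1$ and $L=n-k\ge K^2$. Take $\alpha=1$ and $\beta=1/K$. Then
$$\mathbb E_{\mathrm{TR}}Y_1\ge1-\frac1K,\qquad \mathbb E_{\mathrm{MF}}Y_1=\frac2{K+1},\qquad D(\mathrm{MF})\le K\le \frac LK .$$
So the limit of $D(\mathrm{TR}^L)/D(\mathrm{MF}^L)$ is at least $(K-1)/3$. This proves our first theorem.

THEOREM 3.2. *For every $n\ge5$, the two rules*
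$$R=(1,\dots,1,n-2,n-1),\qquad R'=(1,\dots,1,n-2,n-2)$$
*satisfy $R\le R'$, but $C(R)>C(R')$ for the weights $(H,\dots,H,4,1,1)$ with $H$ large enough. Moreover, for all large $n$ there are a request distribution and rules $R\le R'$ such that*
$$C(R)-C^*>\tfrac15\sqrt n\,\bigl(C(R')-C^*\bigr).$$

3.2. *Long lists.* In the examples above the difference in cost is small, since the heavy items receive almost all requests. To make it macroscopic we must keep $H$ fixed as $n\to\infty$, and we must allow the expensive jumps from a linear number of positions.

Fix an integer $K\ge2$, a real number $H\ge7$ and $0<\varepsilon\le1/(4(K^2+3))$. Put $m=\lfloor\varepsilon n\rfloor$. The list consists of

- $L:=K^2m$ *heavy* items of weight $H$;
- $m$ *medium* items of weight $1$;
- $N:=n-L-m$ *light* items of weight $\delta:=Km/N$.

Put $q:=L+3m$. Then $q\le n/4$, $N\ge2q$ and $\delta\le2K\varepsilon<1$. The nonheavy items have total weight $(K+1)m$. In this subsection, the constants implied by $O(\cdot)$ depend only on $K$.

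For $a<q$, consider the rule
$$\ell_i=1\quad(i\le q),\qquad \ell_i=a+1\quad(i>q).$$
We call the position intervals $[1,a]$, $(a,q]$ and $(q,n]$ the *front*, the *middle* and the *back*. The first $q$ positions behave as a segmented least-recently-used cache [8], in which the front is the protected segment. Let $R$ be the rule with $a=L+2m$, and let $R'$ be the rule with $a=L$. Clearly $R\le R'$.

For both rules we use the function
$$\varphi(i):=\min\{(i-a-1)_+,\,q-a\}.$$
When an item is pushed back one step, the value of $\varphi$ at its position increases by 1 if the item was in the middle. Otherwise the value does not change.

3.2.1. *Upper bound for $R'$.* Here the front has $L$ positions and the middle has $3m$. Let $X$ be the number of nonheavy items in the front, which is also the number of heavy items outside the front. Let $U\le X$ be the number of heavy items in the back.

Let $I$ be the number of pairs $(x,y)$ such that $x$ is heavy, $y$ is nonheavy and $y$ precedes $x$. Write $I=I_0+I_1$, where $I_0$ counts the pairs for which $y$ is within reach of $x$. A preceding item is out of reach precisely when it is in the front and $x$ is in the back. Therefore $I_1=XU$. The middle holds $X-U$ heavy items, so
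$$I\ge X^2,\qquad I_0\ge X(X-U)+U(3m-X+U)\ge3mU .$$
It follows that
$$I_1\le\frac{XI_0}{3m}\le\frac{\sqrt I\,I_0}{3m},\qquad I\le\Bigl(1+\frac{K^2}{3}\Bigr)I_0, \tag{3.1}$$
where the last bound uses $X\le L$.

A request for a heavy item $x$ lowers $I$ by some number $d_x$, and $\sum_xd_x=I_0$. A nonheavy request raises $I$ by at most $L$. Let $\Lambda$ be the mean rate of increase of $I$. By (2.2),
$$H\,\mathbb EI_0=\Lambda\le(K+1)mL=O(m^2).$$
Hence $\mathbb EI=O(m^2/H)$ by (3.1). With $\eta:=(H^{-1}+m^{-1})^{1/2}$, this gives $\mathbb EX=O(\eta m)$.

Next apply (2.2) to $I^2$. A request for a heavy item $x$ lowers $I^2$ by $d_x(2I-d_x)\ge d_xI$. Thus
$$H\,\mathbb E[II_0]\le(K+1)m\,(2L\,\mathbb EI+L^2)=O(\eta^2m^4).$$
By (3.1) and the Cauchy–Schwarz inequality,
$$H\,\mathbb EI_1\le\frac1{3m}\bigl(H\,\mathbb E[II_0]\bigr)^{1/2}\bigl(H\,\mathbb EI_0\bigr)^{1/2}=O(\eta m^2). \tag{3.2}$$

We now need a better estimate of $\Lambda$. Let $Z$ be the number of medium items in the middle, and apply (2.2) to the sum of $\varphi$ over the positions of the medium items. Only medium requests can lower this sum, each by at most $3m$. The back contains at least $N/2$ light items, whose total weight is at least $Km/2$, and a request for any of them raises the sum by $Z$. Hence $(Km/2)\,\mathbb EZ\le3m^2$, that is,
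$$\mathbb EZ\le6m/K .$$
The nonheavy items in the first $q$ positions have total weight at most $Z+X+\delta q$, and each of them has at most $L$ heavy items within reach. An item in the back has at most $X$ heavy items within reach. Therefore
$$\Lambda\le L(\mathbb EZ+\mathbb EX+\delta q)+(K+1)m\,\mathbb EX\le6Km^2+O((\eta+\delta)m^2). \tag{3.3}$$

The pairs involving a heavy item contribute at most $H\,\mathbb EI=\Lambda+H\,\mathbb EI_1$ to (2.1). If $x$ is medium and $y$ is light, then $Q(x,y)\le\delta$ by (2.3). Moreover, $y$ can precede $x$ and be out of its reach only if $y$ is in the front. So the medium–light pairs contribute at most
$$\delta Nm+m\,\mathbb EX=Km^2+O(\eta m^2).$$
Combining this with (3.2) and (3.3), we obtain
$$D(R')\le7Km^2+O((\eta+\delta)m^2). \tag{3.4}$$

3.2.2. *Lower bound for $R$.* Now the front has $L+2m$ positions and the middle has $m$. Call the heavy and medium items *popular*. Let $Z_{\rm mid}$ and $Z_{\rm back}$ be the numbers of popular items in the middle and in the back. We show that both are small.

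For a popular item $x$, let $N_x$ be the number of light items preceding it, and consider the test function
$$\sum_{x\text{ popular}}\min\{N_x,m\}.$$
There are only $L+m$ popular items, so the term for $x$ equals $m$ whenever $x$ is outside the front. The term can therefore increase only when $x$ is in the front and is overtaken by a light item. Such a light item must come from the first $q$ positions, so this happens at rate at most $\delta q$. On the other hand, a request for a popular item in the middle lowers the sum by $m$. Popular weights are at least 1, so (2.2) gives
$$m\,\mathbb EZ_{\rm mid}\le\delta q(L+m),\qquad\text{whence}\qquad \mathbb EZ_{\rm mid}=O(\delta m).$$

Next consider the sum of $\varphi$ over the positions of the popular items. A request for a popular item in the back lowers its own term by $m$. No request raises the term of the requested item, and any request raises the sum of the other terms by at most $Z_{\rm mid}$. Since $W=O(Hm)$,
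$$m\,\mathbb EZ_{\rm back}\le W\,\mathbb EZ_{\rm mid},\qquad\text{whence}\qquad \mathbb EZ_{\rm back}=O(H\delta m).$$

Let $x$ be heavy and $y$ medium. If neither is in the back, then one of them is within reach of the other. Since $Q(y,x)=HQ(x,y)$ by (2.3),
$$P(y\text{ precedes }x)\ge Q(x,y)\ge\frac{P(\text{neither }x\text{ nor }y\text{ is in the back})}{H+1}.$$
At most $LZ_{\rm back}$ of the $Lm$ heavy–medium pairs have a member in the back. Thus (2.1) gives
$$D(R)\ge\frac{H-1}{H+1}\,L\,(m-\mathbb EZ_{\rm back})\ge\frac34K^2m^2\bigl(1-O(H\delta)\bigr). \tag{3.5}$$

It remains to choose the parameters. Given $\kappa\ge2$, take $K\ge16\kappa$. Then take $H$ large and, after that, $\varepsilon$ small. Since $\delta\le2K\varepsilon$, the bounds (3.4) and (3.5) yield
$$D(R')\le8Km^2,\qquad D(R)\ge\tfrac12K^2m^2$$
for all large $n$. Hence $D(R)\ge\kappa D(R')$, and
$$C(R)-C(R')\ge\frac{K^2m^2}{4W}=\frac{K^2m}{4(HK^2+K+1)} .$$
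The right-hand side is linear in $n$. As no rule costs more than $n$, the outcome can be stated as follows.

THEOREM 3.3. *For every $\kappa\ge2$ there is a constant $c>0$ such that, for all large $n$, there are a request distribution taking three values and move-forward rules $R\le R'$ with*
$$C(R)\ge C(R')+cn\ge(1+c)\,C(R')$$
*and*
$$C(R)-C^*\ge\kappa\,\bigl(C(R')-C^*\bigr).$$

## 4. A bound for all move-forward rules.

Fix a move-forward rule. For $j<n$, put $r_j:=\max\{i:\ell_i\le j\}$. Then $r_j>j$ and the sequence $(r_j)$ is nondecreasing. A request moves an item across the cut between positions $j$ and $j+1$ precisely when it is made in a position of
$$F(j):=\{j+1,\dots,r_j\}.$$
When this happens, the item in position $j$ crosses the cut in the opposite direction. We shall derive one inequality for each cut.

4.1. *Combining the cuts.* The sets $F(j)$ can vary greatly in size. The following lemma adds up the inequalities with weights that compensate for this.

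LEMMA 4.1. *Let $V\ge1$ and put $v_j:=\min\{r_j-j,V\}$ for $j<n$. Suppose that the nonnegative numbers $u_j$ and $b_j$ satisfy $u_n\ge b_n$ and*
$$u_j\ge\frac1{v_j}\sum_{i\in F(j)}u_i+v_jb_j,\qquad j<n.$$
*Then $u_j\ge\frac12\sum_{i\ge j}b_i$ for every $j$.*

PROOF. Fix $j<n$. Put $\Gamma_j:=1$, and for $i>j$ define recursively
$$\Gamma_i:=\sum_{l\,:\,j\le l<i\le r_l}\frac{\Gamma_l}{v_l}.$$
Multiply the hypothesis at $i$ by $\Gamma_i$ and sum over $i\ge j$. The terms $\Gamma_iu_i$ with $i>j$ cancel, leaving
$$u_j\ge\sum_{i=j}^{n-1}\Gamma_iv_ib_i+\Gamma_nb_n. \tag{4.1}$$
To bound the coefficients from below, define for $j<i\le n$
$$\Theta_i:=\sum_{l\,:\,j\le l<i\le r_l}\frac{\Gamma_l}{v_l}\,\min\{r_l-i+1,V\}.$$
We have $\Theta_{j+1}=1$. On passing from $i$ to $i+1$, the term with index $l<i$ decreases by at most $\Gamma_l/v_l$, also when it disappears from the sum. The total loss is thus at most $\Gamma_i$. The new term, with $l=i$, equals $\Gamma_i$. Hence $\Theta_i\ge1$ for all $i$.

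For $l<i<n$ we have $r_l\le r_i$, and so
$$\min\{r_l-i+1,V\}\le v_i+1\le2v_i .$$
Therefore $1\le\Theta_i\le2v_i\Gamma_i$ for $j<i<n$. Also $\Gamma_n=\Theta_n\ge1$ and $\Gamma_jv_j\ge1$. Thus every coefficient in (4.1) is at least $1/2$. $\square$

4.2. *Upper bound.* Normalize the weights so that $W=1$. Fix a threshold $s>0$ and a number $M\ge1$ such that
$$\sum_x\min\{p_x/s,1\}\le M. \tag{4.2}$$
For each position $i$, define the random variables
$$z_i:=\min\{Y_i/s,1\},\qquad f_i:=\min\{(Y_i/s-1)_+,1\},\qquad g_i:=f_i+\tfrac12f_i^2,$$
and put
$$A_j:=M+1+\sum_{i>j}f_i .$$
The test function for the cut at $j<n$ is $A_j^2/2$. A request in a position $i\in F(j)$ changes $A_j$ by $f_j-f_i$, and other requests leave $A_j$ unchanged. So (2.2) reads
$$\mathbb E\sum_{i\in F(j)}\Delta_{ij}=0,\qquad \Delta_{ij}:=\frac{Y_i}s\,(f_j-f_i)\Bigl(A_j+\frac{f_j-f_i}2\Bigr). \tag{4.3}$$

We need two bounds on $\Delta_{ij}$, whose last factor is always positive. First, replacing $Y_i/s$ by $1+f_i$ cannot decrease $\Delta_{ij}$. Indeed, the two numbers agree when $s\le Y_i\le2s$, while $f_j-f_i\ge0$ when $Y_i<s$ and $f_j-f_i\le0$ when $Y_i>2s$. Since
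$$(1+f_i)(f_j-f_i)=g_j-g_i-\tfrac12(f_j-f_i)^2$$
and $A_j-1-f_i\ge M$, we get
$$\Delta_{ij}\le A_j(g_j-g_i)-\frac M2(f_j-f_i)^2. \tag{4.4}$$
Second,
$$\Delta_{ij}\le z_iA_jg_j-A_ig_i. \tag{4.5}$$
If $Y_i>s$, this follows from (4.4), because $z_i=1$ and $A_j\ge A_i$. If $Y_i\le s$, then $g_i=0$ and $\Delta_{ij}=z_if_j(A_j+f_j/2)\le z_iA_jg_j$.

Put
$$u_j:=\mathbb E[A_jg_j],\qquad a_j:=P(Y_j\ge2s),$$
and note that
$$u_j\ge\tfrac32(M+1)a_j. \tag{4.6}$$
Let $j<n$ and $k:=|F(j)|$. We claim that, with $v_j=\min\{k,2M\}$,
$$v_ju_j\ge\sum_{i\in F(j)}u_i+\frac{v_j^2a_j}6. \tag{4.7}$$

Assume first that $k\le2M$, and write $t:=\sum_{i\in F(j)}f_i$. Since $g_i\ge f_i$ and $F(j)$ is an interval starting at $j+1$,
$$\sum_{i\in F(j)}(A_j-A_i)g_i\ge\sum_{j<l\le i\le r_j}f_lf_i\ge\frac{t^2}2 .$$
Hence (4.3) and (4.4) give
$$ku_j\ge\sum_{i\in F(j)}u_i+\frac12\,\mathbb E\Bigl[t^2+M\sum_{i\in F(j)}(f_j-f_i)^2\Bigr].$$
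On the event $\{Y_j\ge2s\}$ we have $f_j=1$. On this event the expression in square brackets is at least
$$t^2+\frac Mk(k-t)^2\ge\frac{k^2M}{k+M}\ge\frac{k^2}3 .$$
This proves (4.7) for $k\le 2M$.

Assume next that $k>2M$. By (4.2) we have $\sum_iz_i\le M$, so (4.3) and (4.5) give $Mu_j\ge\sum_{i\in F(j)}u_i$. By (4.6) we also have $Mu_j\ge(2M)^2a_j/6$. Adding these two inequalities proves (4.7).

In view of (4.6) and (4.7), Lemma 4.1 applies with $V=2M$ and $b_j=a_j/6$. It yields
$$u_j\ge\frac1{12}\sum_{i\ge j}a_i .$$
To bound $u_j$ from above, observe that $g_j=0$ unless $Y_j>s$. In the latter case $z_j=1$, so $\sum_{i>j}f_i\le\sum_{i>j}z_i\le M-1$ and $A_jg_j\le3M$. We conclude that, whenever $M\ge 1$ and (4.2) holds,
$$\sum_{i\ge j}P(Y_i\ge2s)\le36M\,P(Y_j>s),\qquad 1\le j\le n. \tag{4.8}$$

The last step is to integrate over the threshold. Number the items so that $p_1\ge\dots\ge p_n$, and put $T_m:=\sum_{x>m}p_x$. Then $C^*=\sum_{m\ge0}T_m$. Fix $1\le m<n$ and let $s_0:=T_m/m$. For every $s\ge s_0$, condition (4.2) holds with $M=2m$. Integrating (4.8) over $s\ge s_0$, we get
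$$\frac12\sum_{i\ge j}\mathbb E(Y_i-2s_0)_+\le72m\,\mathbb EY_j .$$
Furthermore, $\sum_i\min\{Y_i,2s_0\}\le2ms_0+T_m=3T_m$. Since $\mathbb EY_i=P(S=i)$, it follows that
$$P(S\ge j)\le144m\,P(S=j)+3T_m. \tag{4.9}$$
This inequality is trivially true for $m=0$ as well.

Take $m=\lfloor j/288\rfloor$ in (4.9) and sum over $j$. Each value of $m$ occurs at most 288 times, so
$$C(R)\le\tfrac12C(R)+864\,C^* .$$
Alternatively, keep $m\ge1$ fixed. Then (4.9) says that the numbers $G_j:=P(S\ge j)-3T_m$ satisfy $G_{j+1}\le(1-1/(144m))\,G_j$, and $G_1\le1$. We collect these two consequences in a theorem.

THEOREM 4.2. *For every $n$, every request distribution $p_1\ge\dots\ge p_n>0$ and every move-forward rule $R$,*
$$C(R)\le1728\,C^*.$$
*In particular, $C(R)\le1728\,C(R')$ for any two move-forward rules. Moreover, for $1\le m<n$ and all integers $j\ge0$, the stationary search cost satisfies*
$$P(S>j)\le3\sum_{x>m}p_x+e^{-j/(144m)}.$$

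EXAMPLE. The assumption that $(\ell_i)$ is nondecreasing cannot be dropped. Let $n=2h$, with $h$ a multiple of 32. Put $\ell_i=i-1$ for $2\le i\le h$ and $\ell_i=1$ for $i>h$. Take $m=\lfloor\sqrt h\rfloor$ heavy items of weight 1, and give the remaining, light, items weight $4/h$. The total light weight is at most 8, so $C^*=O(\sqrt n)$.

Fix a heavy item $x$ and let $N_x$ be the number of light items preceding it. This number increases at rate at most 8, and it drops by at least $h/2$ when $x$ is requested in the back half of the list. By (2.2), the item $x$ is in the back half with probability at most $16/h$.

Now apply (2.2) to $\min\{N_x,h/32\}$. When $N_x<h/32$, the item $x$ is in the front half, and light requests from the back half increase the function at rate at least 2. A request for $x$ lowers the function by at most 1 in the front half and by at most $h/32$ in the back half. Hence
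$$2P(N_x<h/32)\le1+\frac h{32}\cdot\frac{16}h=\frac32 .$$
Each heavy item therefore has expected position at least $h/128$, and the cost of the rule is $\Omega(n)$.

We have made no attempt to optimize the constant in Theorem 4.2. By [4] it cannot be smaller than $\pi/2$, and it would equal $\pi/2$ if move-to-front were always the most expensive move-forward rule. Our examples do not decide whether this is so, nor whether transposition is always the cheapest. They rely on a position at which $\ell_{i+1}-\ell_i$ exceeds 1. It remains open whether (1.1) holds for rules with $\ell_{i+1}\le\ell_i+1$ for all $i$, a class that contains Rivest's move-ahead-$k$ rules (see also [9] for background on these heuristics).
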